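\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{\Alph{hyp}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\tg}{t_{\mathrm g}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bilinear Coagulation by Characteristics and Sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heydecker and Patterson found the gelation time, the gel and the hydrodynamic limit of coagulation systems whose total merge rate is a bilinear form in conserved quantities. We give a short, self-contained proof of both of their main theorems. The properties of the limiting Flory equation, before and after gelation, all follow from one identity for its Laplace transform. The largest particle is then identified with the gel by sprinkling. No theorem on random graphs, branching processes or coagulation equations is assumed.
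\end{abstract}

\section{Introduction and Main Results}

In Smoluchowski's model with the multiplicative kernel, three things happen at the same finite time: the kinetic equation starts to lose mass, its second moment diverges, and the underlying particle system forms a macroscopic particle. Heydecker and Patterson \cite{HP} extended this picture to particles with internal structure, assuming that the total merge rate has the form $\pi(x)\cdot A\pi(y)$ for a vector $\pi$ of conserved quantities.

Their proof obtains information on the equation from the particle system, through the theory of inhomogeneous random graphs \cite{BJR07}. It uses the phase transition, the estimate on intermediate components and the duality theorem for these graphs. It also needs Norris's gelation criteria \cite{N00}, a perturbation of the initial data, and the continuity of blow-up times for a matrix differential equation.

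We argue in the other direction, and need none of these. The Laplace transform of the solution satisfies a Burgers equation whose backward characteristics stay in its domain for all time. This gives the identity
\[
U(t,z)=U\big(0,\,z+tBU(t,z)\big)
\]
of Lemma \ref{lem:char}. Letting $z\to0$ gives the gel, and differentiating first gives the second moments. The gel then tells us how much mass lies in large particles of the stochastic system, and it remains only to show that these join up.

\subsection{Definitions}

The setting is that of \cite{HP}. The statements there need two small corrections, concerning a factor of $2$ and null sets in the irreducibility hypothesis. Appendix \ref{app} explains why these are necessary and lose no generality.

\begin{defn}
A \emph{bilinear coagulation system} consists of a complete metric space $S$, a continuous involution $R$ of $S$, a continuous map $\pi=(\pi_0,\dots,\pi_{n+m}):S\to\RR^{1+n+m}$ with $n\ge1$, $m\ge0$, and nonnegative kernels $K(x,y,dz)=K(y,x,dz)$ and $J(x,dz)$, subject to the following conditions.
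\begin{enumerate}[label=\roman*).,itemsep=1pt]
\item We have $\pi(z)=\pi(x)+\pi(y)$ for $K(x,y,\cdot)$-a.e.\ $z$, and $\pi(z)=\pi(x)$ for $J(x,\cdot)$-a.e.\ $z$.
\item The \emph{size} $\pi_0$ is a positive integer, and $\pi_1,\dots,\pi_n\ge0$.
\item We have $\pi_i\circ R=\pi_i$ for $i\le n$ and $\pi_i\circ R=-\pi_i$ for $i>n$. Also $K(Rx,Ry,\cdot)=R_\#K(x,y,\cdot)$ and $J(Rx,\cdot)=R_\#J(x,\cdot)$, where $\#$ denotes pushforward.
\item With $\varphi=\pi_0+\dots+\pi_n$, we have $|\pi|\le C\varphi$, and each $S_\xi=\{\varphi\le\xi\}$ is compact.
\item The total rates satisfy $\Jb(x):=J(x,S)\le C\varphi(x)$ and
\[
\Kb(x,y):=K(x,y,S)=\sum_{i,j=1}^{n+m}a_{ij}\pi_i(x)\pi_j(y).
\]
Here $A=(a_{ij})=\operatorname{diag}(A^+,A^{\rm par})$ is symmetric, the $n\times n$ block $A^+$ has nonnegative entries, and every row of $A$ has a positive entry.
\item For $f\in C_c(S)$, the functions $Kf(x,y)=\int f(z)K(x,y,dz)$ and $Jf(x)=\int f(z)J(x,dz)$ are continuous.
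\end{enumerate}
\end{defn}

For $g\in\RR^{1+n+m}$, we define $\Kb(x,g)$ by putting $g$ in place of $\pi(y)$.

\paragraph{Stochastic particle systems.}
In the \emph{stochastic coagulant}, each unordered pair of particles $x,y$ is replaced by one particle in $dz$ at rate $K(x,y,dz)/N$, and each particle $x$ jumps into $dz$ at rate $J(x,dz)$. The empirical measure $\mu^N_t$ gives mass $1/N$ to each particle present at time $t$.

\paragraph{Limiting kinetic equation.}
The Flory equation requires that, for all $f\in C_c(S)$ and $t\ge0$,
\begin{equation}\tag{Fl}\label{Fl}
\begin{split}
\ip{f}{\mu_t}=\ip{f}{\mu_0}+\int_0^t\Big[&\frac12\int\{f(z)-f(x)-f(y)\}K(x,y,dz)\mu_u(dx)\mu_u(dy)\\
&+\ip{Jf-\Jb f}{\mu_u}-\int f(x)\Kb(x,y)\mu_u(dx)(\mu_0-\mu_u)(dy)\Big]du.
\end{split}
\end{equation}
A solution is a measurable family of locally finite measures satisfying \eqref{Fl}, for which $\int_0^t\ip{\Kb1_{S_\xi\times S}}{\mu_u\otimes\mu_u}du<\infty$ for all $t$ and $\xi$. Its \emph{gel data} are
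\[
g_t=(g^i_t)_{i=0}^{n+m}=\ip{\pi}{\mu_0-\mu_t},\qquad M_t=g^0_t.
\]
We also write $s(x)=\int\Kb(x,y)\mu_0(dy)$, and let $d$ be any metric for the vague topology.

\subsection{Statement of Results}

\begin{hyp}\label{A}
The sub-probability measure $\mu_0$ has the following properties.
\begin{enumerate}[label=(A\arabic*.),leftmargin=*,itemsep=1pt]
\item $R_\#\mu_0=\mu_0$.
\item $\ip{\varphi^3}{\mu_0}<\infty$.
\item $\pi_1,\dots,\pi_n$ are linearly independent in $L^2(\mu_0)$.
\item If $\Kb=0$ holds $\mu_0\otimes\mu_0$-a.e.\ on $D\times D^c$, then $\mu_0(D)=0$ or $\mu_0(D^c)=0$.
\item $\pi_0=1$ holds $\mu_0$-a.e.
\end{enumerate}
\end{hyp}

\begin{thm}[{\cite[Theorem 1]{HP}}]\label{T1}
Under Assumption \ref{A}, there is exactly one solution $(\mu_t)_{t\ge0}$ of \eqref{Fl} starting from $\mu_0$, and the following hold.

\smallskip\noindent\textbf{1. Phase Transition.} The time $\tg:=\inf\{t:g_t\ne0\}$ equals $\inf\{t:\ip{\varphi}{\mu_t}<\ip{\varphi}{\mu_0}\}$. Writing $\mathfrak r$ for the spectral radius,
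\[
\tg=\mathfrak r(\Lambda)^{-1}\in(0,\infty),\qquad \Lambda_{ij}=\ip{(A\pi)_i\pi_j}{\mu_0},\quad 1\le i,j\le n.
\]

\noindent\textbf{2. Second Moments.} The moments $\mathcal Q(t)=(\ip{\pi_i\pi_j}{\mu_t})_{i,j=0}^n$ and $\mathcal E(t)=\ip{\varphi^2}{\mu_t}$ are finite and continuous on $[0,\infty)\setminus\{\tg\}$ and increasing on $[0,\tg)$. Moreover $\mathcal E(\tg)=\lim_{t\to\tg}\mathcal E(t)=\infty$.

\smallskip\noindent\textbf{3. Representation of the Gel.} For each $t$, the equation
\begin{equation}\label{fp}
\sum_{i=1}^nc^i\pi_i(x)=t\int\Big(1-e^{-\sum_{i=1}^nc^i\pi_i(y)}\Big)\Kb(x,y)\mu_0(dy)\qquad(x\in S)
\end{equation}
has a greatest solution $c_t\in[0,\infty)^n$, and
\[
g_t=\big\langle\pi\big(1-e^{-\sum_{j=1}^nc_t^j\pi_j}\big),\mu_0\big\rangle.
\]
Both $c_t$ and $g_t$ are continuous in $t$ and vanish for $t\le\tg$. For $t>\tg$, all of $c^1_t,\dots,c^n_t$ and $g^0_t,\dots,g^n_t$ are positive. For $i>n$, $g^i_t=0$ at all times.

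\smallskip\noindent\textbf{4. Gel Dynamics.} On $(\tg,\infty)$, $g_t$ is differentiable and
\[
\frac{d}{dt}g^i_t=\sum_{j,k=1}^n\ip{\pi_i\pi_j}{\mu_t}a_{jk}g^k_t.
\]

\noindent\textbf{5. Order of the Transition and Size-Biasing.} The right derivatives $c'$ and $g'$ of $c_t$ and $g_t$ at $\tg$ exist, and $g'_0,\dots,g'_n>0$. There is a probability vector $(\theta_i)_{i=1}^n$ such that
\begin{equation}\label{bias}
\sum_{i=1}^n\theta_ig'_i\ \ge\ \frac{\sum_{i=1}^n\theta_i\ip{\pi_i}{\mu_0}}{\ip{\pi_0}{\mu_0}}\;g'_0,
\end{equation}
with strict inequality unless $s$ is $\mu_0$-a.e.\ constant.
\end{thm}

The second theorem concerns the particle system. Our hypothesis is slightly weaker than that of \cite{HP}, where the variables $\ip{\varphi^2}{\mu^N_0}$ are taken to be uniformly integrable.

\begin{hyp}\label{B}
Each $\mu^N_0$ is supported on $\{\pi_0=1\}$. In probability, $\mu^N_0\to\mu_0$ vaguely and $\ip{\pi}{\mu^N_0}\to\ip{\pi}{\mu_0}$. The sequence $\Sigma_N:=\ip{\varphi^2}{\mu^N_0}$ is bounded in probability.
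\end{hyp}

\begin{thm}[{\cite[Theorem 2]{HP}}]\label{T2}
Suppose that Assumptions \ref{A} and \ref{B} hold, and let $\xi_N\to\infty$ with $\xi_N/N\to0$. Let $Ng^N_t$ be the value of $\pi$ at a particle of greatest size at time $t$, and let $\widetilde g^N_t=\ip{\pi1_{\pi_0\ge\xi_N}}{\mu^N_t}$. Then
\[
\sup_{t\ge0}\Big(d(\mu^N_t,\mu_t)+|g^N_t-g_t|+|\widetilde g^N_t-g_t|\Big)\to0\qquad\text{in probability}.
\]
In particular, the data $\pi_0,\dots,\pi_n$ of the largest particle are $\op(N)$ when $t\le\tg$ and $\Theta_{\mathrm p}(N)$ when $t>\tg$.
\end{thm}

\subsection{Plan of the Paper}
\begin{enumerate}[itemsep=1pt]
\item Section \ref{s:wp} proves well-posedness and convergence on bounded time intervals together.
\item Section \ref{s:gel} establishes the identity for the Laplace transform, and deduces the gelation time and the formula for the gel.
\item Sections \ref{s:mom} and \ref{s:crit} complete the proof of Theorem \ref{T1} by finite-dimensional calculus.
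\item Section \ref{s:conv} proves Theorem \ref{T2}.
\end{enumerate}
Beyond basic analysis and probability, we use only the Perron--Frobenius theorem \cite{Sen}: the spectral radius of a nonzero, nonnegative, irreducible matrix is a positive simple eigenvalue, and has an eigenvector with positive entries.

\subsection{Literature Review}

Coagulation on a general state space, and the martingale and compactness method of Section \ref{s:wp}, go back to Norris \cite{N99,N00}. Andreis, Iyer and Magnanini \cite{AIM} have since proved hydrodynamic limits and uniqueness for a wider class of kernels.

Solving the multiplicative equation by transforms and characteristics is classical; see \cite{MP}. The closest precedent for Section \ref{s:gel} is the work of Normand and Zambotti \cite{NZ}, who carry this out beyond gelation for the scalar Flory equation. For finitely many pure types and a nonnegative matrix, Kovchegov and Otto \cite{KO} solve the equation with linear loss term explicitly and find the gelation time; a shorter proof of gelation is given in \cite{AKOS}. In that setting, Hoogendijk, Kryven and Schenone \cite{HKS} derive the vector Burgers equation and solve it up to gelation by a branching process. Our concavity arguments, and the device of testing the fixed point equation against the leading eigenfunction, are finite-dimensional versions of arguments in \cite{BJR07}; the latter is also used in \cite{HP}. Formula \eqref{Q} is analogous to the susceptibility formulae of Janson and Riordan \cite{JR}.

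The graph representation in Section \ref{s:conv} is that of \cite{BP,HP}. Sprinkling is due to Erd\H{o}s and R\'enyi \cite{ER}. The scheme of showing that large components are well spread, and then taking a union bound over their bipartitions, follows Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. That irreducibility rules out sparse cuts is used in \cite{BBCR,BJR10}.

Thus neither the theorems nor the individual techniques are new. Our contribution is to combine these techniques into a direct proof of both theorems, for general initial data and including the signed block $A^{\rm par}$.

\section{Well-Posedness and Local Convergence}\label{s:wp}

Assumption \ref{A} is in force from now on. We place all the particle systems on one probability space. Recall that a sequence converges in probability if and only if every subsequence has a further subsequence converging almost surely to the same limit.

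\begin{lem}\label{lem:wp}
Equation \eqref{Fl} has a unique solution. It is vaguely continuous, and satisfies $R_\#\mu_t=\mu_t$ and $\ip{\pi_i}{\mu_t}\le\ip{\pi_i}{\mu_0}$ for $i\le n$. Under Assumption \ref{B}, for all $f\in C_c(S)$ and $T<\infty$,
\[
\sup_{t\le T}|\ip{f}{\mu^N_t-\mu_t}|\to0\qquad\text{in probability}.
\]
\end{lem}

\begin{proof}
The two quadratic loss terms in \eqref{Fl} cancel, so the equation reads
\begin{equation}\label{lin}
\ip{f}{\mu_t}=\ip{f}{\mu_0}+\int_0^t\ip{f}{\mathcal L\mu_u}du,\qquad
\ip{f}{\mathcal L\mu}=\tfrac12\ip{Kf}{\mu\otimes\mu}+\ip{Jf-(\Jb+s)f}{\mu}.
\end{equation}
If $f$ is supported in $S_\xi$, then so is $Jf$, and $Kf$ is supported in $S_\xi\times S_\xi$. The function $\Jb$ is continuous, since on $S_\xi$ it equals $J\chi$ for any $\chi\in C_c(S)$ equal to $1$ there. Hence, for $f\in C_c(S)$ supported in $S_\xi$, the map $\mu\mapsto\ip{f}{\mathcal L\mu}$ is vaguely continuous and
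\begin{equation}\label{Lbound}
|\ip{f}{\mathcal L\mu}|\le C_\xi\|f\|_\infty(1+\mu(S_\xi))^2.
\end{equation}

\paragraph{1. Uniqueness.}
Any solution is vaguely continuous, so $\mu_t(S_\xi)$ is locally bounded in $t$. Therefore \eqref{lin} extends to bounded measurable $f$ supported in $S_\xi$. Suppose that two solutions agree at all times on $\{\pi_0<k\}$, as they trivially do for $k=1$. If $f$ is supported in $S_\xi\cap\{\pi_0=k\}$, then $Kf$ is supported in $\{\pi_0<k\}^2$, so the quadratic terms agree. The function $Jf-(\Jb+s)f$ is supported in $S_\xi\cap\{\pi_0=k\}$ and bounded by $C_\xi\|f\|_\infty$. The total variation distance $\Delta_t$ between the solutions on this set thus satisfies $\Delta_t\le C_\xi\int_0^t\Delta_u\,du$, and vanishes by Gronwall's lemma. Uniqueness follows by induction on $k$.

\paragraph{2. The particle system nearly solves the equation.}
Suppose that Assumption \ref{B} holds, and put $Z_N=\ip{\varphi}{\mu^N_0}\ge\mu^N_t(S)$. The dynamics conserve $\ip{\pi}{\mu^N_t}$, so
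\[
\int\Kb(x,y)\mu^N_t(dy)=s^N(x):=\Kb(x,\ip{\pi}{\mu^N_0})
\]
for all $t$. For $f\in C_c(S)$, the drift of $\ip{f}{\mu^N_t}$ is therefore
\[
\ip{f}{\mathcal L\mu^N_t}+\ip{(s-s^N)f}{\mu^N_t}-\frac1{2N}\int\big(Kf(x,x)-2f(x)\Kb(x,x)\big)\mu^N_t(dx).
\]
The last two terms tend to $0$ in probability, uniformly in $t$. The jumps of $\ip{f}{\mu^N_t}$ are at most $3\|f\|_\infty/N$, and occur at rate at most $CN(1+Z_N)^2$. By Doob's inequality, given $\mu_0^N$, the supremum of the martingale part over $[0,T]$ has second moment at most $C\|f\|_\infty^2T(1+Z_N)^2/N$. Hence
\begin{equation}\label{err}
\sup_{t\le T}\Big|\ip{f}{\mu^N_t-\mu_0}-\int_0^t\ip{f}{\mathcal L\mu^N_u}du\Big|\to0\qquad\text{in probability}.
\end{equation}

\paragraph{3. Passage to the limit.}
Choose a countable set $\mathcal D\subset C_c(S)$ such that every $f\in C_c(S)$ is a uniform limit of members of $\mathcal D$ supported in a common $S_\xi$. Every subsequence has a further subsequence along which, almost surely, $\ip{\pi}{\mu^N_0}\to\ip{\pi}{\mu_0}$ and \eqref{err} holds for all $f\in\mathcal D$ and $T$. Fix such an outcome.

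By \eqref{Lbound} and \eqref{err}, for each $f\in\mathcal D$ the paths $t\mapsto\ip{f}{\mu^N_t}$ lie within $o(1)$ of a uniformly Lipschitz family. By the Arzel\`a--Ascoli theorem and a diagonal argument, any further subsequence has a subsequence along which these paths converge locally uniformly for all $f\in\mathcal D$. Since the masses are bounded, they then converge for all $f\in C_c(S)$, and the limits define measures $\mu_t$. These solve \eqref{lin}, by continuity of $\mathcal L$ and \eqref{Lbound}. By lower semicontinuity, $\ip{\pi_i}{\mu_t}\le\ip{\pi_i}{\mu_0}$ for $i\le n$, which also gives the integrability required of a solution. Step 1 shows that all these limits coincide, and convergence in probability follows.

\paragraph{4. Existence and symmetry.}
Assumption \ref{B} holds for $\lfloor N\mu_0(S)\rfloor$ independent particles of law $\mu_0/\mu_0(S)$, so Step 3 produces a solution. Since $s\circ R=s$ by (A1.), the family $R_\#\mu_t$ also solves \eqref{lin}, and so equals $\mu_t$.
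\end{proof}

\section{Representation of the Gel}\label{s:gel}

Let $p=(\pi_0,\dots,\pi_n)$, a column vector, and let $B=\operatorname{diag}(0,A^+)$. We identify $\RR^n$ with the vectors in $\RR^{n+1}$ whose zeroth coordinate is $0$, and call such a vector \emph{positive} if its other $n$ coordinates are positive. Inequalities between vectors are coordinatewise. Since $\Kb\ge0$,
\begin{equation}\label{sym}
0\le\Kb(x,y)\le\Kb(x,y)+\Kb(x,Ry)=2p(x)\cdot Bp(y).
\end{equation}
The equality shows that $\Kb(x,y)$ may be replaced by $p(x)\cdot Bp(y)$ whenever $y$ is integrated against an $R$-invariant measure. By symmetry, we also have $g^i_t=0$ for $i>n$. We write $\bar g_t=\ip{p}{\mu_0-\mu_t}$ for the remaining coordinates.

For $w\in[0,\infty)^{n+1}$, set
\[
\Gamma(w)=\ip{p(1-e^{-w\cdot p})}{\mu_0},\qquad H(w)=\ip{pp^{\mathsf T}e^{-w\cdot p}}{\mu_0}.
\]
The map $\Gamma$ is bounded, increasing, concave and $C^1$, with $\Gamma(0)=0$ and derivative $H$. The matrix $BH(0)$ maps into $\RR^n$, and its restriction to $\RR^n$ is $\Lambda$. By \eqref{sym} and (A3.), equation \eqref{fp} is equivalent to $c=tB\Gamma(c)$.

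\subsection{Preliminaries}

\begin{lem}\label{lem:irr}
The matrix $\Lambda$ is nonzero and irreducible, and $\pi_1+\dots+\pi_n>0$ holds $\mu_0$-a.e.
\end{lem}

\begin{proof}
Let $\emptyset\ne I\subset\{1,\dots,n\}$, and suppose that $\Lambda_{ij}=0$ for all $i\notin I$ and $j\in I$. Put $D=\{\sum_{j\in I}\pi_j>0\}$. For almost every $y\in D$ we have $(Bp(y))_i=0$ for all $i\notin I$, while for $x\notin D$ we have $\pi_i(x)=0$ for all $i\in I$. By \eqref{sym}, $\Kb=0$ a.e.\ on $D^c\times D$. Since $\mu_0(D)>0$ by (A3.), the set $D$ has full measure by (A4.).

Taking $I=\{1,\dots,n\}$ gives the last assertion. If $I$ were a proper subset, then $(Bp)_i=0$ a.e.\ for some $1\le i\le n$. This contradicts (A3.), because $A^+$ has no zero row. Finally, $\Lambda_{ij}\ge a_{ij}\ip{\pi_j^2}{\mu_0}$, so $\Lambda\ne0$.
\end{proof}

Put $t_*=\mathfrak r(\Lambda)^{-1}$. By the Perron--Frobenius theorem there is a unique $\psi\in\RR^n$ with
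\begin{equation}\label{psi}
t_*BH(0)\psi=\psi,\qquad \sum_i\psi_i=1,
\end{equation}
and it is positive. The function $h=\psi\cdot p$ is positive $\mu_0$-a.e.

The next lemma is the basis of the rest of the proof. For $z\in(0,\infty)^{n+1}$, let
\[
U(t,z)=\ip{p}{\mu_0}-\ip{pe^{-z\cdot p}}{\mu_t},\qquad Q(t,z)=D_zU(t,z)=\ip{pp^{\mathsf T}e^{-z\cdot p}}{\mu_t}.
\]
Note that $U(0,\cdot)=\Gamma$, and that $U\ge0$ by Lemma \ref{lem:wp}.

\begin{lem}\label{lem:char}
For all $t\ge0$ and $z\in(0,\infty)^{n+1}$,
\begin{equation}\label{char}
U(t,z)=\Gamma\big(z+tBU(t,z)\big).
\end{equation}
\end{lem}

\begin{proof}
The functions $pe^{-z\cdot p}$ and $pp^{\mathsf T}e^{-z\cdot p}$ vanish at infinity, locally uniformly in $z$. As $\mu_t$ is vaguely continuous with mass at most $1$, both $U$ and $Q$ are jointly continuous.

In \eqref{lin}, take $f=\pi_ie^{-z\cdot p}\chi(\varphi/\xi)$, where $i\le n$ and $\chi$ is a compactly supported continuous cutoff with $\chi(0)=1$. We have $Jf=\Jb f$, since $f$ is a function of $\pi$. Let $\xi\to\infty$, using dominated convergence and $\ip{\varphi}{\mu_t}\le\ip{\varphi}{\mu_0}$. By additivity of $p$ and symmetry of $\Kb$, we obtain
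\[
\partial_tU_i(t,z)=\int\pi_i(x)e^{-z\cdot p(x)}\int\Kb(x,y)\big[\mu_0(dy)-e^{-z\cdot p(y)}\mu_t(dy)\big]\,\mu_t(dx),
\]
at first in integrated form. By \eqref{sym}, the inner integral is $p(x)\cdot BU(t,z)$. Hence $U$ is $C^1$ and
\[
\partial_tU=QBU.
\]
Now fix $(t,z)$, and put $z_u=z+(t-u)BU(t,z)$ for $0\le u\le t$. Because $BU\ge0$, this segment lies in $(0,\infty)^{n+1}$. The function $e(u)=U(u,z_u)-U(t,z)$ solves the linear equation $e'(u)=Q(u,z_u)Be(u)$, with $e(t)=0$. Thus $e(0)=0$, which is \eqref{char}.
\end{proof}

\subsection{Representation Formula}

\begin{lem}\label{lem:rep}
The vector $c_t:=tB\bar g_t$ is the greatest solution in $[0,\infty)^n$ of $c=tB\Gamma(c)$, and $\bar g_t=\Gamma(c_t)$. It vanishes for $t\le t_*$ and is positive for $t>t_*$. As $t\to\infty$, $g_t\to g_\infty:=\ip{\pi}{\mu_0}$.
\end{lem}

\begin{proof}
Put $w=z+tBU(t,z)$. As $z\to0$, we have $U(t,z)\to\bar g_t$ and $w\to c_t$. So \eqref{char} gives $\bar g_t=\Gamma(c_t)$, and hence $c_t=tB\Gamma(c_t)$.

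\paragraph{1. Maximality.}
Call $c\in[0,\infty)^n$ a \emph{subsolution} if $c\le tB\Gamma(c)$. Let $c$ be one, and put $\lambda=\max_ic^i/w^i$. By \eqref{char}, $tB\Gamma(w)=w-z$. If $\lambda>1$, monotonicity and concavity give
\[
c\le tB\Gamma(\lambda w)\le\lambda tB\Gamma(w)=\lambda(w-z).
\]
The right side is strictly less than $\lambda w$ in every coordinate, contrary to the choice of $\lambda$. So $c\le w$. Letting $z\to0$ shows that $c_t$ dominates every subsolution.

\paragraph{2. The case $t>t_*$.}
Since $tB\Gamma(\epsilon\psi)=\epsilon(t/t_*)\psi+o(\epsilon)$, the vector $\epsilon\psi$ is a subsolution for small $\epsilon>0$. Hence $c_t$ is positive. For $u\ge t$, the vector $c_t$ is a subsolution at time $u$, so $c_u=uB\Gamma(c_u)\ge uB\Gamma(c_t)=(u/t)c_t$. By Lemma \ref{lem:irr}, $c_u\cdot p\to\infty$ a.e.\ as $u\to\infty$, and so $g_u\to g_\infty$.

\paragraph{3. The case $t\le t_*$.}
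The transpose of \eqref{psi} is $t_*\psi^{\mathsf T}H(0)B=\psi^{\mathsf T}$. Multiplying $c_t=tB\Gamma(c_t)$ on the left by $t_*\psi^{\mathsf T}H(0)$ gives $t_*\ip{h\,c_t\cdot p}{\mu_0}=t\ip{h(1-e^{-c_t\cdot p})}{\mu_0}$. That is, for every $t\ge0$,
\begin{equation}\label{test}
(t-t_*)\ip{h\,c_t\cdot p}{\mu_0}=t\ip{h\,\omega(c_t\cdot p)}{\mu_0},\qquad\omega(r)=r-1+e^{-r}.
\end{equation}
Since $\omega(r)>0$ for $r>0$, this forces $c_t\cdot p=0$ a.e.\ when $0<t\le t_*$. Then $c_t=0$ by (A3.).
\end{proof}

It follows that $g_t=0$ for $t\le t_*$, and that all coordinates of $\bar g_t=\Gamma(c_t)$ are positive for $t>t_*$. Therefore $\tg=t_*$. This proves items 1 and 3 of Theorem \ref{T1}, apart from continuity.

\section{Second Moments and Gel Dynamics}\label{s:mom}

We now prove items 2 and 4, and the continuity in item 3. Write $H_t=H(c_t)$.

\begin{lem}\label{lem:sub}
For $t\ne\tg$, we have $\mathfrak r(tH_tB)=\mathfrak r(tBH_t)<1$. The map $t\mapsto c_t$ is continuous on $[0,\infty)$ and $C^1$ on $(\tg,\infty)$.
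\end{lem}

\begin{proof}
The two matrices are transposes of each other, and $tBH_t$ has the same spectral radius as its restriction to $\RR^n$. For $t<\tg$, this radius is $t/\tg$. For $t>\tg$, the inequality $re^{-r}<1-e^{-r}$ for $r>0$ gives $H_tc_t<\Gamma(c_t)$ in every coordinate. So $tBH_tc_t<c_t$ in coordinates $1,\dots,n$. The restriction is a nonnegative matrix, and is therefore a strict contraction for the norm $\max_{1\le i\le n}|y^i|/c^i_t$.

As $u\to t$, the vectors $c_u$ stay bounded. Each limit point solves $c=tB\Gamma(c)$, and so is at most $c_t$. This proves continuity at every $t\le\tg$. If $t>\tg$, then $\Id-tBH_t$ is invertible on $\RR^n$. The implicit function theorem gives a $C^1$ curve $\tilde c_u$ of positive solutions of $c=uB\Gamma(c)$, for $u$ near $t$, with $\tilde c_t=c_t$. By maximality $c_u\ge\tilde c_u$, so $c_u\to c_t$. The local uniqueness in the same theorem now gives $c_u=\tilde c_u$ near $t$.
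\end{proof}

In particular, $g_t$ is continuous, which completes item 3.

\begin{lem}\label{lem:Q}
We have $\mathcal E(\tg)=\infty$, and for $t\ne\tg$,
\begin{equation}\label{Q}
\mathcal Q(t)=(\Id-tH_tB)^{-1}H_t.
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{char} in $z$ gives
\begin{equation}\label{dQ}
(\Id-tH(w)B)\,Q(t,z)=H(w),\qquad w=z+tBU(t,z).
\end{equation}
Take $z=(\epsilon,\dots,\epsilon)$ and let $\epsilon\downarrow0$. Then $H(w)\to H_t$, and $Q(t,z)\uparrow\mathcal Q(t)$ by monotone convergence. For $t\ne\tg$, the matrix $\Id-tH_tB$ is invertible by Lemma \ref{lem:sub}, and \eqref{Q} follows.

If $\mathcal E(\tg)=\sum_{i,j}\mathcal Q_{ij}(\tg)$ were finite, then \eqref{dQ} would give $(\Id-\tg H(0)B)\mathcal Q(\tg)=H(0)$. Multiplying on the left by $\psi^{\mathsf T}$ and using \eqref{psi}, we would get $\psi^{\mathsf T}H(0)=0$. This is impossible, since $\psi^{\mathsf T}H(0)\psi=\ip{h^2}{\mu_0}>0$.
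\end{proof}

By \eqref{Q} and Lemma \ref{lem:sub}, $\mathcal Q$ and $\mathcal E$ are finite and continuous away from $\tg$. For $t<\tg$,
\[
\mathcal Q(t)=\sum_{k\ge0}t^kH(0)(BH(0))^k.
\]
The coefficients are nonnegative, and no entry is constant because $\Lambda$ is irreducible. So the moments increase. Finally, $\mathcal E(t)=\sup_z\sum_{i,j}Q_{ij}(t,z)$ is lower semicontinuous, so $\mathcal E(t)\to\infty$ as $t\to\tg$ from either side. This proves item 2.

For item 4, differentiate $\bar g_t=\Gamma(tB\bar g_t)$ on $(\tg,\infty)$ to obtain
\[
(\Id-tH_tB)\frac{d}{dt}\bar g_t=H_tB\bar g_t.
\]
By \eqref{Q}, this says that $\frac{d}{dt}\bar g_t=\mathcal Q(t)B\bar g_t$, which is the claim for $i\le n$. For $i>n$, both sides of the claim vanish by symmetry.

\section{Behaviour Near the Critical Point}\label{s:crit}

\begin{lem}\label{lem:crit}
As $t\downarrow\tg$,
\[
\frac{c_t}{t-\tg}\to\kappa\psi,\qquad\text{where }\kappa=\frac{2\ip{h^2}{\mu_0}}{\tg\ip{h^3}{\mu_0}}\in(0,\infty).
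\]
\end{lem}

\begin{proof}
Write $c_t=\epsilon_t\psi_t$, where the coordinates of $\psi_t$ sum to $1$. Then $\epsilon_t\to0$ by continuity, so dividing $c_t=tB\Gamma(c_t)$ by $\epsilon_t$ gives $\psi_t=tBH(0)\psi_t+o(1)$. Every limit point of $\psi_t$ thus satisfies \eqref{psi}, and $\psi_t\to\psi$. Dividing \eqref{test} by $\epsilon_t^2$ gives
\[
\frac{t-\tg}{\epsilon_t}\ip{h\,\psi_t\cdot p}{\mu_0}=t\big\langle h\,\epsilon_t^{-2}\omega(\epsilon_t\psi_t\cdot p),\mu_0\big\rangle.
\]
We have $0\le\omega(r)\le r^2/2$, and $\omega(r)\sim r^2/2$ as $r\to0$. By (A2.) and dominated convergence, the right side tends to $\tg\ip{h^3}{\mu_0}/2$. Since $\ip{h\,\psi_t\cdot p}{\mu_0}\to\ip{h^2}{\mu_0}$, we obtain $\epsilon_t/(t-\tg)\to\kappa$.
\end{proof}

Item 5 follows. Since $\bar g_t=\Gamma(c_t)$, we have $g'_i=\kappa\ip{\pi_ih}{\mu_0}>0$ for $0\le i\le n$. With $\theta=\psi$, and using (A5.), inequality \eqref{bias} becomes
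\[
\ip{h^2}{\mu_0}\ip{1}{\mu_0}\ge\ip{h}{\mu_0}^2.
\]
This is the Cauchy--Schwarz inequality, and is strict unless $h$ is a.e.\ constant. By \eqref{psi} and \eqref{sym}, $h(x)=\tg\int\Kb(x,y)h(y)\mu_0(dy)$, so in that case $s=1/\tg$ a.e. Theorem \ref{T1} is proved.

\section{Convergence of the Gel}\label{s:conv}

We now impose Assumption \ref{B}. Label the initial particles $x_1,\dots,x_l$, where $l=N\ip{\pi_0}{\mu^N_0}$, and identify each later particle with the set of labels that it contains. Its size is the cardinality of this set. For a set $W$ of labels, put
\[
\nu_W=\frac1N\sum_{v\in W}\delta_{x_v},\qquad G(W)=\ip{\pi}{\nu_W}.
\]
A particle with label set $W$ has data $NG(W)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|G(W)-G(W')|\le C\big(\Sigma_N|W\triangle W'|/N\big)^{1/2}.
\end{equation}
Let $\mathcal C_t$ be a particle of greatest size at time $t$. Given a threshold $k_N$, let $V_t$ be the union of the particles of size at least $k_N$ at time $t$, and let $V_\infty=\{1,\dots,l\}$. Both $V_t$ and $|\mathcal C_t|$ increase with $t$.

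\begin{lem}\label{lem:large}
There is a deterministic sequence $k_N\to\infty$, with $k_N\le\xi_N$, such that $G(V_t)\to g_t$ in probability for every rational $t\ge0$ and for $t=\infty$.
\end{lem}

\begin{proof}
The case $t=\infty$ is part of Assumption \ref{B}. Fix $t<\infty$ and $k$. Applying the Cauchy--Schwarz inequality within each particle gives $\ip{\varphi^21_{\pi_0<k}}{\mu^N_t}\le k\Sigma_N$. So the integral of $|\pi|1_{\pi_0<k}$ against $\mu^N_t$ outside $S_\xi$ is at most $Ck\Sigma_N/\xi$. The function $\pi1_{\pi_0<k}$ is continuous and $\mu_t$-integrable, and Lemma \ref{lem:wp} therefore yields
\[
\ip{\pi1_{\pi_0<k}}{\mu^N_t-\mu_t}\to0\qquad\text{in probability}.
\]
If $k_N\to\infty$ slowly enough, this remains true with $k=k_N$ for each of the countably many rational $t$. Then
\[
G(V_t)=\ip{\pi}{\mu^N_0}-\ip{\pi1_{\pi_0<k_N}}{\mu^N_t}\to\ip{\pi}{\mu_0-\mu_t}=g_t.\qedhere
\]
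\end{proof}

We fix this sequence $k_N$. The remaining ingredient is the following lower bound, which is proved in Subsection \ref{ss:spr}.

\begin{lem}\label{lem:giant}
For every rational $t\ge0$, we have $|\mathcal C_t|/N\ge M_t-\op(1)$.
\end{lem}

\subsection{Proof of Theorem \ref{T2}}

Fix $\epsilon>0$. As $g$ is continuous on $[0,\infty]$, we can choose rationals $0=t_0<\dots<t_q$, and set $t_{q+1}=\infty$, so that $g$ oscillates by at most $\epsilon$ on each $[t_j,t_{j+1}]$.

Let $W_t$ be either $\mathcal C_t$ or the union of the particles of size at least $\xi_N$, so that $G(W_t)$ is $g^N_t$ or $\widetilde g^N_t$ respectively. Take $t\in[t_j,t_{j+1})$. If $|\mathcal C_t|\ge\xi_N$, then $\mathcal C_t\subset W_t\subset V_{t_{j+1}}$. Otherwise, both $|W_t|$ and $|\mathcal C_{t_j}|$ are less than $\xi_N$. In either case,
\[
\frac{|W_t\triangle V_{t_{j+1}}|}{N}\le\frac{|V_{t_{j+1}}|-|\mathcal C_{t_j}|+2\xi_N}{N}\le M_{t_{j+1}}-M_{t_j}+\op(1)\le\epsilon+\op(1),
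\]
by Lemmas \ref{lem:large} and \ref{lem:giant}. The error terms depend on $j$ but not on $t$. By \eqref{CS} and Lemma \ref{lem:large},
\[
\sup_{t\ge0}|G(W_t)-g_t|\le C(\epsilon\Sigma_N)^{1/2}+\epsilon+\op(1).
\]
Since $\Sigma_N$ is bounded in probability and $\epsilon$ is arbitrary, the claims about the gel follow.

Now let $f\in C_c(S)$ with $|f|\le1$. For large $N$, $f$ vanishes on particles of size at least $k_N$. Hence, for all $t\ge t_q$,
\[
|\ip{f}{\mu^N_t}|\le\frac{l-|V_{t_q}|}{N}\le\epsilon+\op(1),\qquad|\ip{f}{\mu_t}|\le\ip{\pi_0}{\mu_t}=M_\infty-M_t\le\epsilon.
\]
Together with Lemma \ref{lem:wp} on $[0,t_q]$, this shows that $\sup_{t\ge0}|\ip{f}{\mu^N_t-\mu_t}|\to0$ in probability. All the $\mu_t$ lie in the vaguely compact set of sub-probability measures, so this implies $\sup_{t\ge0}d(\mu^N_t,\mu_t)\to0$ in probability.\qed

\subsection{Proof of Lemma \ref{lem:giant}}\label{ss:spr}

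Given the initial particles, draw edges between each pair of labels $v,v'$ at the times of independent Poisson processes of rates $\Kb(x_v,x_{v'})/N$. Disjoint sets $W,W'$ then receive connecting edges at total rate $N\ip{\Kb}{\nu_W\otimes\nu_{W'}}$. By bilinearity, this is exactly the rate at which particles with label sets $W,W'$ merge. The partition of the labels into particles therefore has the same law, as a process, as the partition into connected components. We work with the latter.

There is nothing to prove if $t\le\tg$. Otherwise, fix $\epsilon>0$ and rationals $\tg<a<b<t$. The edges arriving in $(a,b]$ will bring all types of initial particle into the large components, and those arriving in $(b,t]$ will join these components together.

\paragraph{1. The large components contain all types.}
Let $\rho(x)=1-e^{-(b-a)\Kb(x,g_a)}$. Since $\Kb(\cdot,g_a)=c_a\cdot p/a$, we have $\rho>0$ a.e. Condition on the graph at time $a$. Each label $v\notin V_a$ receives an edge from $V_a$ during $(a,b]$, independently of the others, with probability
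\[
\rho^N(x_v)=1-e^{-(b-a)\Kb(x_v,G(V_a))}.
\]
The set $V_b$ contains these labels as well as $V_a$. So for $0\le f\in C_c(S)$, the variable $\ip{f}{\nu_{V_b}}$ dominates one with conditional mean at least $\ip{f\rho^N}{\mu^N_0}$ and conditional variance at most $\|f\|_\infty^2l/N^2$. By Lemma \ref{lem:large}, $\rho^N\to\rho$ uniformly on compact sets, in probability. Chebyshev's inequality gives
\begin{equation}\label{spread}
\ip{f}{\nu_{V_b}}\ge\ip{f\rho}{\mu_0}-\op(1).
\end{equation}

\paragraph{2. There is no sparse cut.}
A \emph{split} is a partition of $V_b$ into two sets $W,W'$, each of which is a union of components at time $b$ and has at least $\epsilon N$ labels. Let $\eta_N$ be the minimum of $\ip{\Kb}{\nu_W\otimes\nu_{W'}}$ over all splits, with $\eta_N=1$ if there are none.

Every subsequence has a further subsequence along which, almost surely, $\mu^N_0\to\mu_0$ weakly and $\liminf\ip{f}{\nu_{V_b}}\ge\ip{f\rho}{\mu_0}$ for all $0\le f\in C_c(S)$. For the first property, note that the total masses converge by Assumption \ref{B}. For the second, apply \eqref{spread} to the functions $|f|$, $f\in\mathcal D$, and approximate. We claim that $\liminf\eta_N>0$ for every such outcome.

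Suppose not, and take minimising splits along a subsequence with $\eta_N\to0$. The measures $\nu_W,\nu_{W'}\le\mu^N_0$ are tight, so we may assume that they converge weakly to $\alpha,\alpha'$. As $\Kb$ is continuous and nonnegative,
\[
\alpha(S),\alpha'(S)\ge\epsilon,\qquad\rho\mu_0\le\alpha+\alpha'\le\mu_0,\qquad\ip{\Kb}{\alpha\otimes\alpha'}=0.
\]
Let $D$ and $D'$ be the sets where $d\alpha/d\mu_0$ and $d\alpha'/d\mu_0$ are positive. Both have positive measure, their union has full measure, and $\Kb=0$ a.e.\ on $D\times D'$. In particular $\Kb=0$ a.e.\ on $D\times D^c$, so $D$ has full measure by (A4.). The same holds for $D'$. Thus $\Kb=0$ a.e., which contradicts $\ip{\Kb}{\mu_0\otimes\mu_0}=\ip{p}{\mu_0}\cdot B\ip{p}{\mu_0}>0$.

\paragraph{3. Sprinkling.}
The set $V_b$ consists of at most $l/k_N$ components. Given the graph at time $b$, the probability that some split is crossed by no edge at time $t$ is therefore at most
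\[
2^{l/k_N}e^{-(t-b)N\eta_N}.
\]
Along the subsequences of Step 2, this tends to $0$ almost surely, since $l/k_N=o(N)$. By bounded convergence and the subsequence criterion, every split is crossed with probability tending to $1$.

On this event, $|V_b|<|\mathcal C_t|+2\epsilon N$. This is clear if $|V_b|<\epsilon N$. Otherwise, collect the intersections of $V_b$ with the components at time $t$, one at a time, until their union $W$ first has at least $\epsilon N$ labels. Then $|W|<\epsilon N+|\mathcal C_t|$. No edge joins $W$ to $V_b\setminus W$, so these sets do not form a split, and $|V_b\setminus W|<\epsilon N$.

By Lemma \ref{lem:large}, we conclude that $|\mathcal C_t|/N\ge M_b-2\epsilon-\op(1)$. Since $M$ is continuous, letting $b\uparrow t$ and $\epsilon\downarrow0$ completes the proof.\qed

\appendix
\section{Comparison with the Original Statements}\label{app}

Apart from evident misprints, and hypotheses that we have weakened or dropped, our statements differ from those of \cite{HP} in two ways.

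\paragraph{Normalisation.}
In \cite{HP}, pairs merge at rate $2K/N$, and \eqref{fp} has $2t$ in place of $t$. The Flory equation, the formula for $\tg$ and the gel dynamics are, however, written there as they are here. These conventions are incompatible: by Lemma \ref{lem:rep}, the equation with $2t$ has a nonzero solution as soon as $t>\tg/2$. We have used the rate $K/N$ throughout. The results for the rate $2K/N$ follow on replacing $(K,A)$ by $(2K,2A)$ everywhere.

\paragraph{Irreducibility.}
Our (A4.) is the notion used in \cite{BJR07}, on which the proofs in \cite{HP} rely. The wording in \cite{HP} has $\Kb=0$ \emph{everywhere} on $D\times D^c$. Read literally, this is too weak. Take $S=\mathbb N\times[0,\infty)^2$, $m=0$, $A=\Id$, $J=0$, additive merging, and
\[
\mu_0=\tfrac12\delta_{(1,1,0)}+\tfrac14\delta_{(1,0,1)}.
\]
The literal condition holds, because $(2,1,1)$ interacts with both atoms. But the two species never meet, and they gel at times $2$ and $4$, so item 3 of Theorem \ref{T1} fails.

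No valid case is lost by using (A4.). Suppose that the literal condition and the conclusions of both theorems hold. Applying the condition to $\{\pi_1=\dots=\pi_n=0\}$ shows that this set is null. Item 3 then gives $M_t\to\mu_0(S)$, as in Step 2 of the proof of Lemma \ref{lem:rep}. If $\Kb=0$ a.e.\ on $D\times D^c$ and the initial particles are sampled independently, then no particle ever contains labels from both $D$ and $D^c$. Theorem \ref{T2} gives $\mu_0(S)\le\max(\mu_0(D),\mu_0(D^c))$, which is (A4.).

\end{document}
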